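\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\sZ}{\mathscr Z}
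\newcommand{\Zeq}{\mathscr Z^{\mathrm{eq}}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\bd}{\mathbf d}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cl}{cl}

\title[Regulator maps via currents of bounded niveau]{Refined Regulator Maps for Real and Complex Varieties via Currents of Bounded Niveau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dos Santos, Hardt and Lima-Filho attach a triple of currents to an equidimensional higher Chow cycle on a smooth complex variety, and so obtain an integral regulator to Deligne--Beilinson cohomology. We show that the triple lies in a much smaller complex, defined by bounding the dimension of the Zariski closure of its support, and that the resulting map of complexes is a quasi-isomorphism modulo every positive integer. The refined regulator therefore has divisible kernel and torsion-free cokernel in all degrees. The construction applies to singular varieties and to real varieties. After adjoining auxiliary variables, it is defined on the whole of Bloch's complex, in every weight.
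\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

For a smooth complex variety $U$, Bloch \cite{Bl2} constructed a regulator
\[
CH^p(U,n)\longrightarrow H^{2p-n}_{\sD}(U,\ZZ(p))
\]
by a formal argument with cycle classes. Formulas by currents, on the level of complexes and with rational coefficients, were found by Kerr, Lewis and M\"uller-Stach for cubical cycles \cite{KLM,KL}, and by Kerr, Lewis and Lopatto for simplicial cycles \cite{KLL}. Li \cite{Li} made the cubical formula integral by perturbing its branch cuts. Dos Santos, Hardt and Lima-Filho \cite[Theorem~4.2]{DHL} obtained an integral map of complexes by using cycles that are equidimensional over the simplices. They assume that $U$ is smooth and complex and that $p\le\dim U$.

The target of these maps retains little of the integral structure of the source. For instance, Deligne--Beilinson cohomology is finite modulo any positive integer, and Chow groups need not be. The aim of this paper is to show that the formula of \cite{DHL} loses nothing with finite coefficients, once one remembers where its currents are supported. At the same time we remove the three hypotheses above.

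Let $Y$ be a quasi-projective variety over $\RR$ or $\CC$, embedded as a closed subset of a smooth quasi-projective variety $U$ of pure dimension $d$, and put $p=d-r$. A \emph{triple} of degree $n$ is an element $c=(T,\Omega,R)$, where $T$ is a semi-algebraic chain of dimension $2r+n$, where $\Omega$ is a sum of logarithmic $n$-forms on subvarieties of dimension $r+n$, and where $R$ is a tempered current of dimension $2r+n+1$. All three are supported in $Y$, and over $\RR$ complex conjugation acts on them by $(-1)^r$. The differential is
\[
\bd(T,\Omega,R)=(\partial T,\ \partial\Omega,\ \Omega-T-\partial R).
\]
The \emph{niveau} $\nu(c)$ is the dimension of the Zariski closure of the support of $c$. Our target is the complex
\[
\sL_r(Y)_n=\{\,c \mid \nu(c)\le r+n,\ \ \nu(\bd c)\le r+n-1\,\},
\]
or its stabilization $\sL^\infty_r(Y)=\varinjlim_N\sL_{r+N}(Y\times\Af^N)$. Write $\sZ_r(Y,*)$ for Bloch's complex, indexed by dimension, and $\Zeq_r(Y,*)$ for its equidimensional subcomplex.

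\begin{main}
Let $Y\subset U$ be as above, with $Y$ possibly singular, and let $r\le d$ be an integer.
\begin{enumerate}[\rm a.]
\item Explicit integrals define maps of complexes
\[
\Reg\colon\Zeq_r(Y,*)\to\sL_r(Y)\quad(r\ge0),\qquad
\Reg^\infty\colon\sZ_r(Y,*)\to\sL^\infty_r(Y).
\]
\item Both targets compute the Zariski hypercohomology of the truncated Deligne--Beilinson complex, and both maps induce the same homomorphism
\begin{equation}\label{eq:main}
CH_r(Y,n)\longrightarrow H^{2p-n}_Y\big(U_\Zar,\ \tau_{\le p}\ZZ(p)_\sD\big).
\end{equation}
\item Both maps are quasi-isomorphisms modulo $m$ for every $m\ge1$. In particular, \eqref{eq:main} has divisible kernel and torsion-free cokernel for all $p$ and $n$.
\item The map \eqref{eq:main} is bijective for $n=0$ and surjective for $n=1$.
\end{enumerate}
\end{main}

If $Y=U$ is complex and $r\ge0$, then, up to normalization, $\sL_r(U)$ is a subcomplex of the complex used in \cite{DHL}, and $\Reg$ is given by the same integrals. Part (c) cannot be strengthened to an integral quasi-isomorphism (Example~\ref{ex:milnor}). Over $\RR$, a natural formula on all of Bloch's complex cannot take values in $\sL_r(Y)$ itself (Example~\ref{ex:conic}). Like \cite{DHL}, we do not compare the formula integrally with Bloch's abstract construction.

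Several ingredients come from elsewhere. The complex $\sL_r(Y)$ is obtained by Deligne's d\'ecalage \cite{Del} from the niveau filtration; the relation of this d\'ecalage with Zariski truncation is due to Deligne and Paranjape \cite{Par}. The Betti analogue of the target of \eqref{eq:main} occurs in Suslin's conjecture on Lawson homology (see \cite{Bei}), and truncations of this kind are studied in \cite{KZ,AS}. For $n=0$, the identification of the target with the Chow group goes back to Gillet \cite{Gil}. Part (c) rests on the Beilinson--Lichtenbaum theorem of Rost and Voevodsky. Our contribution is to realize the truncated theory by an explicit complex of currents, and to show that the explicit formula is a map of complexes into it with the stated properties.

Section~\ref{sec:prelim} introduces the complexes. In Section~\ref{sec:transf} we transform semi-algebraic chains by equidimensional cycles and estimate the mass of the result. In Section~\ref{sec:geo} we write the currents of the formula as averages of compact chains, which reduces their convergence and their boundary relations to Section~\ref{sec:transf}. Section~\ref{sec:reg} constructs $\Reg$ and proves (c) and (d) for it. It also describes higher Chow groups with finite coefficients by semi-algebraic chains alone (Corollary~\ref{cor:chains}). Section~\ref{sec:beyond} constructs $\Reg^\infty$ and gives examples. The appendices contain background material and the computation of the homology of $\sL_r(Y)$.

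\section{Preliminaries}\label{sec:prelim}

A \emph{variety} is a reduced quasi-projective scheme over $\RR$; this includes complex varieties. Currents on a variety $V$ live on $V(\CC)=\operatorname{Hom}_\RR(\operatorname{Spec}\CC,V)$, on which $G=\{1,\sigma\}$ acts by conjugation. For complex $V$ this space consists of two copies of the usual one, exchanged by $\sigma$, so each equivariant object below reduces to the ordinary one.

We fix $Y\subset U$ as in the introduction, and a smooth projective compactification $X$ of $U$ such that $D=X\setminus U$ is a divisor with simple normal crossings. Until Section~\ref{sec:beyond} we assume $0\le r\le d$, and we often omit $r$ from the notation. The set of points of $Y$ whose closure has dimension $j$ is $Y_{(j)}$. For a point $x$ and a functor $F$, we write $F(x)$ for the colimit of $F(V)$ over the smooth dense open subsets $V$ of $\overline{\{x\}}$.

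\subsection{Cycle complexes}

The group $\sZ_r(Y,n)$ is generated by the integral closed subvarieties of $Y\times\Delta^n$ of dimension $r+n$ that meet $Y\times F$ in dimension at most $r+\dim F$ for every face $F$. The homology of $\sZ_r(Y,*)$ is $CH_r(Y,*)$.

Let $B$ be smooth and connected. A cycle on $Y\times B$ is \emph{equidimensional} if each component dominates $B$ and has all its nonempty fibers of pure dimension $r$. Such cycles have functorial pull-backs along morphisms of smooth varieties $B'\to B$, given by intersection theory \cite{SV2}. Taking $B=\Delta^n$ gives $\Zeq_r(Y,n)$.

\begin{theorem}[{\cite[Theorems 2.1, 3.2]{Sus}, \cite[Theorem 5.11]{FV}, \cite{Bl3}}]\label{thm:suslin}
For $r\ge0$, the inclusion $\Zeq_r(Y,*)\subset\sZ_r(Y,*)$ is a quasi-isomorphism. So is the restriction $\Zeq_r(Y,*)/\Zeq_r(Z,*)\to\Zeq_r(Y\setminus Z,*)$, for every closed $Z\subset Y$.
\end{theorem}

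Suslin states the first assertion for $Y$ of pure dimension. The general case follows from the localization sequences of the two complexes.

\begin{theorem}[{Beilinson--Lichtenbaum; \cite{GL,Voe}}]\label{thm:BL}
Let $V$ be smooth of pure dimension $r+q$, with $q\ge0$. The \'etale sheafification of $\sZ_r(-,2q-*)/m$ on $V$ is quasi-isomorphic to $\mu_m^{\otimes q}$, and the resulting map $CH_r(V,2q-i;\ZZ/m)\to H^i_{\mathrm{\acute et}}(V,\mu_m^{\otimes q})$ is bijective for $i\le q$.
\end{theorem}

\subsection{Currents and the niveau condition}

We grade currents by dimension, with $\partial S(\varphi)=S(d\varphi)$, and write $|S|$ for the support. For smooth $V$, let $\Omega^n_{\log}(V)$ be the space of algebraic $n$-forms over $\RR$ with logarithmic poles on a good compactification. These forms are closed, and $\Omega^n_{\log}(V)\otimes_\RR\CC=F^nH^n(V(\CC),\CC)$ by \cite{Del}. We use the following groups of currents on $U$; see Appendix~\ref{app:back}.

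\medskip
\begin{center}
\begin{tabular}{l|p{10.2cm}}
$\sC_k(Y)$ & Integral semi-algebraic $k$-chains in $Y(\CC)$, with closed supports.\\[2pt]
$\sE_k(Y)$ & Complex $k$-currents on $U$, supported in $Y$, that extend to $X$ (\emph{tempered} currents).\\[2pt]
$\sC^+,\ \sE^+$ & The invariants for the action $S\mapsto(-1)^r\,\overline{\sigma_\#S}$ of $G$.\\[2pt]
$\sC^h$ & The complex computing the hypercohomology of $G$ with coefficients in $\sC$, for the same action and the standard periodic resolution. It contains $\sC^+$.\\[2pt]
$\sG_{2r+n}(Y)$ & $\bigoplus_{x\in Y_{(r+n)}}\Omega^n_{\log}(x)$, where $\omega$ is identified with the current $\varphi\mapsto(2\pi i)^{-n}\int_{\overline{\{x\}}}\omega\wedge\varphi$.
\end{tabular}
\end{center}
\medskip

As in \cite{DHL}, ${}'\sD(X)\langle\log D\rangle$ denotes the complex of currents with logarithmic poles. Its test forms pull back to zero on every component of $D$.

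\begin{lemma}\label{lem:log}
\begin{enumerate}[\rm i.]
\item Let $g\colon V\to Y$ be a morphism, with $V$ smooth of pure dimension $r+n$, and let $\omega\in\Omega^n_{\log}(V)$. Then the current $g_\#[\omega]\colon\varphi\mapsto(2\pi i)^{-n}\int_V\omega\wedge g^*\varphi$ belongs to $\sG(Y)$.
\item $\sG(Y)$ is a subcomplex both of $\sE^+(Y)$ and of $F^p\,{}'\sD(X)\langle\log D\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $V$ connected. Extend $g$ to a morphism from a good compactification $\overline V$ to $X$. Logarithmic forms are locally integrable, so the integral converges for every smooth form $\varphi$ on $X$. Only the component of $\varphi$ of type $(r,r+n)$ contributes. Hence $g_\#[\omega]$ has type $(p,p-n)$, and it vanishes if $\dim g(V)<r+n$. Otherwise it is the current of the trace of $\omega$. The trace is logarithmic, because on a Galois closure it becomes a sum of conjugates of $\omega$, and in characteristic zero a pole is logarithmic as soon as it is so on a finite cover. This proves (i).

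Conjugation multiplies the orientation of $V$ by $(-1)^{r+n}$ and $(2\pi i)^{-n}\omega$ by $(-1)^n$, so $\sG\subset\sE^+$. The residue formula gives
$\partial g_\#[\omega]=\pm\sum_Eg_\#[\operatorname{Res}_E\omega]$, where $E$ runs over the components of $\overline V\setminus V$. The terms with $g(E)\subset D$ vanish on the test forms of both complexes. The other terms lie in $\sG(Y)$ by (i).
\end{proof}

\begin{definition}\label{def:L}
Put
\[
\sK(Y)_n=\sC^+_{2r+n}(Y)\oplus\sG_{2r+n}(Y)\oplus\sE^+_{2r+n+1}(Y),
\]
with the differential $\bd$ of the introduction. Let $\sL(Y)_n$ consist of the $c\in\sK(Y)_n$ with $\nu(c)\le r+n$ and $\nu(\bd c)\le r+n-1$, where $\nu(0)=-\infty$. The same two conditions define a subcomplex $\sA(Y)$ of $\sC^+_{2r+*}(Y)$.
\end{definition}

Multiplication by $(2\pi i)^p$, and by signs that turn $\partial$ into the exterior derivative, embeds $\sK(U)$ in the $G$-invariants of the Deligne--Beilinson complex of \cite[\S1.2]{DHL}. We obtain
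\[
\kappa\colon H_n(\sL(U))\longrightarrow H^{2p-n}_\sD(U,\ZZ(p)).
\]
Here and below, the Deligne--Beilinson cohomology of a real variety is the $G$-equivariant one, and $\ZZ(p)_\sD$ is the complex of Zariski sheaves that computes it; see \cite[\S\S2, 5]{EV}.

Filter all these complexes by the subcomplexes $N_j$ of elements of niveau at most $j$. The three summands of $\sK$ are flasque Zariski sheaves (Facts~\ref{facts:cur}), so $\gr_j\sK(Y)=\bigoplus_{x\in Y_{(j)}}\sK(x)$. With $q=j-r$, we have
\begin{equation}\label{eq:gr}
\gr_j\sL(Y)=\bigoplus_{x\in Y_{(j)}}\tau_{\ge q}\sK(x),
\end{equation}
where $\tau_{\ge q}$ keeps the terms of degree greater than $q$ and the cycles of degree $q$. Indeed, for $n>q$ the two conditions of Definition~\ref{def:L} are empty on $N_j$. For $n=q$ they say that $\bd c\in N_{j-1}$. For $n<q$ they force $c\in N_{j-1}$. The analogous formula holds for $\sA$.

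\begin{lemma}\label{lem:inv}
Let $V$ be smooth of pure dimension $j=r+q$, and grade chains on $V$ by codimension. Then $\sC^h(V)$ computes $H^*_G(V(\CC),\ZZ(q))$, and the cone of $\sC^+(V)\to\sC^h(V)$ has cohomology only in degrees at least $q+2$.
\end{lemma}

\begin{proof}
The first assertion is Poincar\'e duality, since $\sigma$ multiplies the orientation by $(-1)^j$. For the second, it suffices to show that $H^b(G,\sC^i(V))=0$ when $b>0$ and $i+b\le q+1$.

Write $V(\CC)=V(\RR)\sqcup S\sqcup\sigma S$ with $S$ semi-algebraic. Then $\sC^i(V)$ is the direct sum of an induced module and of the group $M^i$ of chains in $V(\RR)$. The latter is torsion-free, vanishes for $i<j$, and $\sigma$ acts on it by $(-1)^r$. If $r$ is even, then $H^1(G,M^i)=0$, so a nonzero group has $i+b\ge j+2\ge q+2$. If $r$ is odd, a nonzero group has $i+b\ge j+1\ge q+2$.
\end{proof}

The next result is proved in Appendix~\ref{app:proof}.

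\begin{proposition}\label{prop:target}
\begin{enumerate}[\rm i.]
\item $H_n(\sL_r(Y))\cong H^{2p-n}_Y(U_\Zar,\tau_{\le p}\ZZ(p)_\sD)$.
\item For every $p\ge0$, the groups on the right are homotopy invariant. The product with $\Af^1$ is a quasi-isomorphism $\sL_r(Y)\to\sL_{r+1}(Y\times\Af^1)$.
\item If $x\in Y_{(r+q)}$ and $n\ge q$, then $H_n(\sK(x))\cong H^{2q-n}_\sD(x,\ZZ(q))$.
\item The map $\kappa$ is bijective for $n\ge p$ and injective for $n=p-1$.
\end{enumerate}
\end{proposition}

\section{Transforms of semi-algebraic chains}\label{sec:transf}

Let $B$ be an affine space and let $\Upsilon$ be an equidimensional cycle on $Y\times B$. For $b\in B(\CC)$ and a smooth point $y$ of $|\Upsilon|_b$, let $\mult(y,b)$ be the coefficient, in the fiber cycle $\Upsilon_b$, of the component through $y$. This function is constructible, hence bounded. To see this, restrict $\Upsilon$ to a smooth locally closed subvariety of $B$. Over a dense open subset of it, the components of the restriction have generically reduced fibers with no common component. Then use Noetherian induction.

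We state the two results of this section before proving them.

\begin{proposition}\label{prop:transform}
Let $A$ be a semi-algebraic $k$-chain in $B$. Let $\Upsilon^\#A$ be the $(2r+k)$-chain on $|\Upsilon|\cap(U\times|A|)$ which, at a general point $(y,b)$, has the product orientation, and has multiplicity $\mult(y,b)$ times that of $A$ at $b$. For compact $A$, let $\Upsilon^\vee A\in\sC_{2r+k}(Y)$ be its projection to $U$. Then:
\begin{enumerate}[\rm i.]
\item $\partial\,\Upsilon^\vee A=\Upsilon^\vee\partial A$.
\item $(g^*\Upsilon)^\vee A'=\Upsilon^\vee(g_\#A')$ for a morphism $g\colon B'\to B$ of affine spaces and a compact chain $A'$ in $B'$.
\item $\sigma_\#\Upsilon^\vee A=(-1)^r\,\Upsilon^\vee\sigma_\#A$.
\item $\Upsilon^\vee A$ does not depend on $U$. It commutes with \'etale pull-back in $Y$ and with the product with $\Af^1$.
\end{enumerate}
\end{proposition}

Embed $X(\CC)$ in a Euclidean space as a real algebraic submanifold of diameter at most $1$, and set $\dist(y,\emptyset)=1$. For $0<\delta\le1$, let $K_\delta$ be the set of points with $\dist(y,D)\ge\delta$. By a \emph{semi-algebraic family} of chains we mean a finite sum of oriented cells that depend semi-algebraically on a parameter, together with their orientations.

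\begin{proposition}\label{prop:mass}
Let $(A_s)$ be a semi-algebraic family of compact $k$-chains in $B$.
\begin{enumerate}[\rm i.]
\item The mass of $\Upsilon^\vee A_s$ is bounded independently of $s$.
\item Let $(A'_s)$ be a semi-algebraic family of compact sets of dimension less than $k$. Suppose that $|A_s|\cup A'_s$ lies in the ball of radius $L_s\ge1$ about the origin, and that $|A_s|$ lies within distance $\varepsilon_s$ of $A_s'$. Then there are positive constants $C,c,M$, independent of $s$ and $\delta$, such that the mass of $\Upsilon^\vee A_s$ on $K_\delta$ is at most $C\delta^{-1}\varepsilon_s^cL_s^M$.
\end{enumerate}
Both bounds hold even if the sheets of the projection are counted without cancellation.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:transform}]
Put $P=|\Upsilon|\cap(U\times|A|)$ and $P'=|\Upsilon|\cap(U\times|\partial A|)$. By equidimensionality, $\dim P\le2r+k$ and $\dim P'\le2r+k-1$. Hence the Borel--Moore group $H_{2r+k}(P,P')$ is the group of $(2r+k)$-chains on $P$ with boundary in $P'$. It contains the cap product of $[U\times A]$ with the cycle class $\cl(\Upsilon)\in H^{2p}_{|\Upsilon|}(U\times B,\ZZ)$.

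This cap product is $\Upsilon^\#A$. Indeed, the fibers of $P\to|A|$ have dimension $2r$. So near a general point $(y,b)$ of its $(2r+k)$-dimensional part, $P$ is a submanifold of $U\times|A|$ that is submersive over $|A|$. There $\cl(\Upsilon)$ restricts to a multiple of the Thom class of $P$. Cycle classes commute with pull-back \cite[\S19.2]{Ful}, so restriction to $U\times\{b\}$ shows that the multiple is $\mult(y,b)$.

Now (i) holds because the cap product with a class of even degree commutes with the connecting homomorphism, and (ii) is the projection formula. Assertions (iii) and (iv) follow from the definition of $\Upsilon^\#A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $\Sigma_s$ and $\Sigma'_s$ be the unions of the fibers $|\Upsilon|_b$ over $b\in|A_s|$ and over $b\in A'_s$. These are semi-algebraic families of sets of dimension at most $2r+k$ and $2r+k-1$. For the $(2r+k)$-dimensional measure, almost every point of $\Sigma_s$ has finitely many preimages in $|\Upsilon|\cap(U\times|A_s|)$, and their number is uniformly bounded. Since $\mult$ is bounded, it suffices to estimate the volumes of $\Sigma_s$ and of $\Sigma_s\cap K_\delta$. Assertion (i) thus follows from Facts~\ref{facts:sa}(a).

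Consider the semi-algebraic function $h(y,b)=\dist(y,|\Upsilon|_b\cup D)$ on $X\times B$. It is lower semicontinuous because $|\Upsilon|\cup(D\times B)$ is closed. It is upper semicontinuous because $|\Upsilon|\to B$ is equidimensional over a manifold, hence open by Remmert's open mapping theorem. On the closed set of triples $(y,b,b')$ with $h(y,b)=0$, the function $h(y,b')$ vanishes wherever $|b-b'|$ does. By Facts~\ref{facts:sa}(b), on this set
\[
h(y,b')\le C\,|b-b'|^c\,(1+|b|+|b'|)^M.
\]
After enlarging $C$, every point of $\Sigma_s$ therefore has distance at most $\eta=C\varepsilon_s^cL_s^M$ from $\Sigma'_s\cup D$.

If $\eta\ge\delta$, then (ii) follows from (i). If $\eta<\delta$, then $\Sigma_s\cap K_\delta$ lies in the $\eta$-neighborhood of $\Sigma_s'$. By Facts~\ref{facts:sa}(a), it is covered by $O(\eta^{-(2r+k-1)})$ balls of radius $2\eta$, and it has volume $O(\eta^{2r+k})$ in each. Its volume is thus $O(\eta)$.
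\end{proof}

\begin{remark}
In \cite[\S2.2]{DHL}, transforms are defined through the assertion that integration along the fibers sends smooth forms to bounded forms. This fails at ramification points: for $\Upsilon=\{y^2=t\}$, the form $dy\wedge d\bar y$ is sent to $dt\wedge d\bar t/(2|t|)$. We use Proposition~\ref{prop:mass} instead. For other convergence results of this type, see \cite{HKT,KLL,Kim}.
\end{remark}

\section{Geometric currents as averages of chains}\label{sec:geo}

\subsection{One variable}

On $\CC$, put $I=[0,1]$ and
\[
u(t)=1-\frac1t,\qquad f=\frac1{2\pi i}\log u,
\]
with the principal branch of the logarithm. Define currents by $w(\varphi)=-\int f\varphi$ and $\theta(\psi)=\int df\wedge\psi$. The function $f$ is holomorphic off $I$, and its boundary value from above exceeds that from below by $1$. Stokes' theorem gives
\begin{equation}\label{eq:dw}
\partial w=\theta-I,\qquad\partial\theta=\partial I=[1]-[0].
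\end{equation}

For $0<s<1$, let $\lambda(s)=4\arctan(1-s)\in(0,\pi)$. Consider the circular segments and discs
\[
P^\pm_s=\overline{\{\pm\arg u>\lambda(s)\}},\qquad Q^\pm_s=\{|u|^{\pm1}\le s\},
\]
with the complex orientation. They form semi-algebraic families, since $e^{i\lambda(s)}$ is rational in $s$. Writing $\arg u$ and $\log|u|$ as integrals of characteristic functions, we get
\begin{equation}\label{eq:avg}
w=-\frac1{2\pi}\int_0^1(P^+_s-P^-_s)\,|\lambda'(s)|\,ds-\frac i{2\pi}\int_0^1(Q^+_s-Q^-_s)\,\frac{ds}s.
\end{equation}
Both integrands, with their coefficients, are fixed by $S\mapsto\overline{\sigma_\#S}$. Since $t=1/(1-u)$, all four sets lie in a disc of radius $C/(1-s)$. Moreover, $Q_s^+$ and $Q_s^-$ lie within distance $s/(1-s)$ of $1$ and of $0$ respectively.

\subsection{Transforms of products}

Let $\sP$ be the complex with $\ZZ$-basis $[0]$, $[1]$, $I$, $\partial w$, $w$. It contains $\theta$. Let $\Upsilon$ be an equidimensional cycle on $Y\times\Af^n$, and let $\xi\in\sP^{\otimes n}$ be a product of basis elements. To define $\Upsilon^\vee\xi$, replace each factor $w$ by \eqref{eq:avg} and each factor $\partial w$ by the boundary of \eqref{eq:avg}, and apply $\Upsilon^\vee$ to the products of chains under the integral signs. Extend by linearity. On a test form the integrand is a Borel function of the parameters, being an integral over the members of a semi-algebraic family.

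\begin{proposition}\label{prop:avg}
\begin{enumerate}[\rm i.]
\item These integrals converge absolutely, and $\Upsilon^\vee\colon\sP^{\otimes n}\to\sE^+_{2r+*}(Y)$ commutes with $\partial$.
\item With $f_j=f(t_j)$, and with signs independent of $\Upsilon$ and $\varphi$,
\begin{align*}
\Upsilon^\vee(\theta^{\otimes n})(\varphi)&=\pm\int_\Upsilon df_1\wedge\dots\wedge df_n\wedge\varphi,\\
\Upsilon^\vee(\theta^{\otimes(j-1)}\otimes w\otimes I^{\otimes(n-j)})(\varphi)
&=\pm\int_{\Upsilon^\#(\CC^j\times I^{n-j})}f_j\,df_1\wedge\dots\wedge df_{j-1}\wedge\varphi.
\end{align*}
In particular, $\Upsilon^\vee(\theta^{\otimes n})\in\sG(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Expand $\Upsilon^\vee\xi$ into finitely many integrals of families $\Upsilon^\vee A_s$, where $A_s$ is a product of chains and $s=(s_l)$. Let $J$ be the set of indices $l$ whose factor is $Q^\pm_{s_l}$ or $\partial Q^\pm_{s_l}$. The measure has density $O(\prod_{l\in J}s_l^{-1})$.

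Put $L_s=C\prod_l(1-s_l)^{-1}$. For $l\in J$, replace the $l$-th factor of $|A_s|$ by the point $1$ or $0$. This gives a set $A'_s$ of smaller dimension, and Proposition~\ref{prop:mass} applies with $\varepsilon_s=s_lL_s$. Thus, for every $l\in J$, the mass of $\Upsilon^\vee A_s$ on $K_\delta$ is at most
\[
C\delta^{-1}\min(1,\ s_l^cL_s^{M+c}).
\]
Choose $0<\beta\le1/n$ with $n\beta(M+c)\le1/2$. A weighted geometric mean of these bounds and of the uniform bound shows that the mass is at most
\[
C\delta^{-1}\prod_{l\in J}s_l^{c\beta}\ \prod_l(1-s_l)^{-1/2}.
\]
This is integrable for our measure. Hence $\Upsilon^\vee\xi$ is a current on $U$, of mass $O(1/\delta)$ on $K_\delta$.

A test form with compact support in $U$ satisfies $|\varphi(y)|\le C\|\varphi\|_{C^2}\dist(y,D)^2$. Summing over dyadic values of $\delta$ gives $|\Upsilon^\vee\xi(\varphi)|\le C\|\varphi\|_{C^2}$. By the Hahn--Banach theorem, $\Upsilon^\vee\xi$ extends to $X$. The compatibility with conjugation and with $\partial$ follows from Proposition~\ref{prop:transform}, applied under the integral signs; all the terms of the Leibniz rule converge absolutely by the above.

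(ii) We have $\partial P^\pm_s=\pm(I-\gamma^\pm_s)$, where $\gamma_s^\pm$ is the arc $\arg u=\pm\lambda(s)$ from $0$ to $1$. Since $\int_0^1|\lambda'|=\pi$, the total coefficient of $I$ in the boundary of \eqref{eq:avg} is $-1$. So $I$ cancels in $\theta=I+\partial w$. What remains is the decomposition of $df=d\operatorname{Re}f+i\,d\operatorname{Im}f$ into integrals of the level curves of $\operatorname{Re}f$ and $\operatorname{Im}f$.

Expand each $df_l$ on the right-hand sides in this way. The domain of integration is, outside a set of smaller dimension, an oriented manifold with multiplicities that is submersive over $\CC^n$, respectively over $\CC^j\times I^{n-j}$. Apply Fubini's theorem to the map whose coordinates are the chosen functions $\operatorname{Re}f_l$ or $\operatorname{Im}f_l$. The discarded set meets almost every fiber in a null set. So, by the definition of $\Upsilon^\#$, almost every fiber is $\Upsilon^\#$ of the product of the corresponding level curves with the remaining factors. In the second formula, also write $f_j$ as in \eqref{eq:avg}. This gives the left-hand sides. The use of Fubini's theorem is justified by the estimate in (i), which involves no cancellation. The last assertion follows from Lemma~\ref{lem:log}.
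\end{proof}

\subsection{The fundamental triple}

In $\sP^{\otimes n}$, put
\[
I_n=I^{\otimes n},\qquad\Theta_n=\theta^{\otimes n},\qquad
W_n=\sum_{j=1}^n(-1)^{j-1}\,\theta^{\otimes(j-1)}\otimes w\otimes I^{\otimes(n-j)}.
\]
Let $e_k\colon\sP^{\otimes(n-1)}\to\sP^{\otimes n}$ insert $[1]-[0]$ in the $k$-th place, and set $e=\sum_{k=1}^n(-1)^{k-1}e_k$.

\begin{lemma}\label{lem:triple}
For $n\ge1$,
\[
\partial I_n=eI_{n-1},\qquad\partial\Theta_n=e\Theta_{n-1},\qquad\partial W_n=\Theta_n-I_n-eW_{n-1}.
\]
\end{lemma}

\begin{proof}
Apply the Leibniz rule and \eqref{eq:dw}. The first two identities are immediate. In $\partial W_n$, the terms that differentiate $w$ telescope to $\Theta_n-I_n$. The term that differentiates the $k$-th factor of the $j$-th summand has sign $(-1)^{j+k}$ if $k<j$, and $(-1)^{j+k-1}$ if $k>j$. After the $k$-th factor is deleted, $w$ stands in place $j'=j-1$, respectively $j'=j$. In both cases the sign is $-(-1)^{k-1}(-1)^{j'-1}$.
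\end{proof}

\section{The refined regulator map}\label{sec:reg}

Define $\pi_n\colon\Af^n\to\Delta^n$ by
\[
z_j=t_j\prod_{k>j}(1-t_k)\qquad(0\le j\le n,\ \ t_0=1).
\]

\begin{definition}\label{def:reg}
For $\Upsilon\in\Zeq_r(Y,n)$, put
\[
\Reg(\Upsilon)=(T_\Upsilon,\Omega_\Upsilon,R_\Upsilon)
=\big((\pi_n^*\Upsilon)^\vee I_n,\ (\pi_n^*\Upsilon)^\vee\Theta_n,\ (\pi_n^*\Upsilon)^\vee W_n\big).
\]
\end{definition}

The map $\pi_n$ is birational, with inverse $t_j=z_j/(z_0+\dots+z_j)$. In the notation of \cite[\S3]{DHL}, it carries $\CC^j\times I^{n-j}$ to $R_{n,j}$, the function $\log u(t_j)$ to $\hbar_j$, and the form $\bigwedge_{l\le j}d\log u(t_l)$ to $\pm\theta^n_j$. By Proposition~\ref{prop:avg}(ii), Definition~\ref{def:reg} thus gives the integrals of \cite[Definition~4.1]{DHL}, up to the factor $(2\pi i)^p$ and sign conventions.

\begin{theorem}\label{thm:reg}
For $r\ge0$, $\Reg\colon\Zeq_r(Y,*)\to\sL_r(Y)$ is a map of complexes, and it is a quasi-isomorphism modulo every $m\ge1$. On $H_n$ it has divisible kernel and torsion-free cokernel. It is bijective on $H_0$ and surjective on $H_1$.
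\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:chain} below. Filter $\Zeq(Y,*)$ by the unions $N_j$ of the subcomplexes $\Zeq(Z,*)$, for $Z\subset Y$ closed of dimension at most $j$. Then $\Reg$ is a map of finitely filtered complexes with torsion-free graded pieces. It commutes with restriction to open subsets. So, by \eqref{eq:gr}, the map $\gr_j\Reg$ factors as
\[
\gr_j\Zeq(Y,*)\longrightarrow\bigoplus_{x\in Y_{(j)}}\Zeq(x,*)\xrightarrow{\ \bigoplus\Reg_x\ }\bigoplus_{x\in Y_{(j)}}\tau_{\ge q}\sK(x),\qquad q=j-r.
\]
The first arrow is a quasi-isomorphism by Theorem~\ref{thm:suslin}. The second is a quasi-isomorphism modulo $m$ by Lemma~\ref{lem:modm}. Hence $\Reg$ is a quasi-isomorphism modulo $m$.

It follows that the cone $\mathscr Q$ of $\Reg$ has uniquely divisible homology. On $H_n$, the kernel of $\Reg$ is a quotient of $H_{n+1}(\mathscr Q)$, and the cokernel is a subgroup of $H_n(\mathscr Q)$. So the kernel is divisible and the cokernel is torsion-free.

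Finally, $\Zeq(x,n)=0$ for $n<q$, since a variety of dimension $r+n<j$ cannot dominate $\overline{\{x\}}$. So the cone of $\Reg_x$ has homology only in degrees $n\ge q$. For $q\le1$ it is acyclic, by Lemma~\ref{lem:low}. Therefore $H_n(\mathscr Q)=0$ for $n\le1$.
\end{proof}

\begin{lemma}\label{lem:chain}
We have $\bd\,\Reg(\Upsilon)=\Reg(\partial\Upsilon)$ and $\Reg(\Upsilon)\in\sL(Y)_n$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:transform} and~\ref{prop:avg}, $\Reg(\Upsilon)\in\sK(Y)_n$. Let $\iota_k$ be the inclusion of the face $z_k=0$. The restriction of $\pi_n$ to $t_k=0$ is $\iota_k\pi_{n-1}$, and its restriction to $t_1=1$ is $\iota_0\pi_{n-1}$. For $k\ge2$, its restriction to $t_k=1$ is independent of $t_1$.

Let $\xi$ be $I_{n-1}$, $\Theta_{n-1}$ or $W_{n-1}$. All its factors have positive dimension. So the products of chains that occur in $\xi$ push forward to zero when $t_1$ is forgotten, and by Proposition~\ref{prop:transform}(ii) the faces $t_k=1$ with $k\ge2$ contribute nothing. The same proposition now gives
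\[
(\pi_n^*\Upsilon)^\vee(e\xi)=\sum_{k=0}^n(-1)^k(\pi_{n-1}^*\iota_k^*\Upsilon)^\vee\xi=(\pi_{n-1}^*\partial\Upsilon)^\vee\xi.
\]
Together with Lemma~\ref{lem:triple}, this proves the identity.

The three currents are supported in the closure of the projection of $|\Upsilon|$ to $Y$, so $\nu(\Reg(\Upsilon))\le r+n$. Applying this to $\partial\Upsilon$ gives $\nu(\bd\,\Reg(\Upsilon))\le r+n-1$.
\end{proof}

\begin{lemma}\label{lem:betti}
Let $V$ be smooth and connected of dimension $r+q$. For $n\ge q$, the map $\Upsilon\mapsto T_\Upsilon$ induces a bijection
\[
H_n(\Zeq(V,*)/m)\longrightarrow H_{2r+n}(\sC^+(V)/m).
\]
\end{lemma}

\begin{proof}
If $q<0$, both sides vanish for dimension reasons. Let $q\ge0$, and use the cohomological degree $i=2q-n$, so that $i\le q$. By Lemma~\ref{lem:inv}, the cone of $\sC^+(V)/m\to\sC^h(V)/m$ has cohomology only in degrees at least $q+1$. We may therefore replace $\sC^+$ by $\sC^h$.

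By Proposition~\ref{prop:transform}(iv), $T\colon\Zeq/m\to\sC^h/m$ is a map of complexes of presheaves on the varieties \'etale over $V$. Both complexes sheafify to $\mu_m^{\otimes q}$, and for $i\le q$ their cohomology on $V$ maps isomorphically to $H^i_{\mathrm{\acute et}}(V,\mu_m^{\otimes q})$. For the source this follows from Theorems~\ref{thm:suslin} and~\ref{thm:BL}. For the target it holds in all degrees, by the comparison of \'etale cohomology with equivariant Betti cohomology \cite{Cox}. After sheafification, $T$ is an endomorphism of $\mu_m^{\otimes q}$, hence multiplication by some $c\in\ZZ/m$. It remains to see that $c$ is a unit.

Choose a complex variety $V'$, \'etale over $V$, with a smooth connected closed subvariety $Z$ of dimension $r$. The cycle $[Z]\in\Zeq(V',0)$ restricts to zero on $V'\setminus Z$. So it defines a class in the \'etale hypercohomology of the source with supports in $Z$. Its image under $T$ is the class of the chain $[Z]$. This is the Thom class, which generates $H^{2q}_Z(V',\mu_m^{\otimes q})\cong\ZZ/m$. Thus a generator is a multiple of $c$, and $c$ is a unit.
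\end{proof}

\begin{lemma}\label{lem:modm}
For $x\in Y_{(r+q)}$, the map $\Reg_x\colon\Zeq(x,*)\to\tau_{\ge q}\sK(x)$ is a quasi-isomorphism modulo $m$.
\end{lemma}

\begin{proof}
Both complexes vanish in degrees $n<q$. For $n\ge q$, consider
\[
H_n(\Zeq(x,*)/m)\xrightarrow{\ a\ }H_n\big((\tau_{\ge q}\sK(x))/m\big)\xrightarrow{\ b\ }H_n(\sK(x)/m).
\]
Since $\sG$ and $\sE^+$ are real vector spaces, $\sK(x)/m=\sC^+_{2r+*}(x)/m$. So $ba$ is bijective by Lemma~\ref{lem:betti}. The quotient $\sK(x)/\tau_{\ge q}\sK(x)$ is torsion-free and vanishes in degrees greater than $q$, so $b$ is injective. Hence $a$ is bijective.
\end{proof}

\begin{lemma}\label{lem:low}
For $q\le1$, the map $\Reg_x$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $k(x)$ be the residue field. By Theorem~\ref{thm:suslin} and Proposition~\ref{prop:target}(iii), we must consider $CH^q(k(x),n)\to H^{2q-n}_\sD(x,\ZZ(q))$ for $n\ge q$. For $q<0$ both sides vanish. For $q=0$ both are $\ZZ$ if $n=0$ and vanish otherwise, and $\Reg[V]=([V],[V],0)$ is the generator.

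For $q=1$ both are $k(x)^\times$ if $n=1$ and vanish otherwise \cite{Bl1,EV}. Since $\overline{\{x\}}$ has positive dimension, $k(x)^\times$ is generated by nonconstant functions $g$. Up to a sign convention, the class of $g$ is represented by the graph $\{u(t)=g\}$, which is equidimensional over $\Delta^1$. Its regulator is
\[
\Big(g^{-1}[-\infty,0],\ \ \frac1{2\pi i}\frac{dg}g,\ \ -\frac1{2\pi i}\log g\Big).
\]
Up to a sign convention again, this is the standard cocycle of $g$ in $H^1_\sD(x,\ZZ(1))$.
\end{proof}

The proof of the assertion modulo $m$ in Theorem~\ref{thm:reg} uses only the first component of $\Reg$. It applies word for word with $\sC^+$ and $\sA$ in place of $\sK$ and $\sL$.

\begin{corollary}\label{cor:chains}
For $r\ge0$ and all $m\ge1$ and $n$, the map $\Upsilon\mapsto T_\Upsilon$ induces an isomorphism $CH_r(Y,n;\ZZ/m)\cong H_n(\sA_r(Y)/m)$.
\end{corollary}

A semi-algebraic set of real dimension $n$ lies in an algebraic variety of dimension at most $n$. So for $r=0$ the niveau condition is empty, and for complex $Y$ we recover the theorem of Suslin and Voevodsky \cite{SV1,Sus} that $CH_0(Y,n;\ZZ/m)$ is Borel--Moore homology.

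\section{Arbitrary cycles and examples}\label{sec:beyond}

\subsection{The whole Bloch complex}

We now allow $r<0$. Suslin \cite{Sus} makes a given cycle equidimensional by a general polynomial deformation of the simplices. If the coefficients of such a deformation are kept as variables, one formula serves for all cycles.

Give $\Af^N$ the first $N$ of the coordinates $a_{k,l}$, $1\le l\le k$, in lexicographic order. Let $v_0,\dots,v_n$ be the vertices of $\Delta^n$. For $N\ge n(n+1)/2$, define $\phi_n\colon\Af^N\times\Delta^n\to\Delta^n$ by
\[
\phi_n(a,z)=z+\sum_{k=1}^n\ \sum_{i_0<\dots<i_k}z_{i_0}\cdots z_{i_k}\sum_{l=1}^ka_{k,l}\,(v_{i_l}-v_{i_0}).
\]

\begin{proposition}\label{prop:phi}
Pull-back by the maps $\phi_n$ defines a map of complexes
\[
\Phi\colon\sZ_r(Y,*)\longrightarrow\varinjlim_N\Zeq_{r+N}(Y\times\Af^N,*).
\]
On higher Chow groups it induces the flat pull-back along $Y\times\Af^N\to Y$. In particular, it is a quasi-isomorphism.
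\end{proposition}

\begin{proof}
Take $N\ge-r$, and let $Z$ be a generator of $\sZ_r(Y,n)$. Fix $z\in\Delta^n$, with nonzero coordinates $z_{i_0},\dots,z_{i_k}$, and let $F$ be the face spanned by $v_{i_0},\dots,v_{i_k}$. The affine map $\phi_n(-,z)$ takes values in $F$. It maps onto $F$, because $a_{k,l}$ moves the image by a nonzero multiple of $v_{i_l}-v_{i_0}$. Since $Z\cap(Y\times F)$ has dimension at most $r+k$, the fiber of $\phi_n^{-1}(Z)$ over $z$ has dimension at most $(r+k)+(N-k)=r+N$.

On the other hand, $\phi_n$ is a morphism of smooth varieties, so each component of $\phi_n^{-1}(Z)$ has dimension at least $r+N+n$. Hence the pull-back cycle is defined and is equidimensional. Increasing $N$ multiplies it by an affine space. The formula gives $\phi_n\circ(1\times\iota_k)=\iota_k\circ\phi_{n-1}$, so $\Phi$ commutes with the face maps.

Consider the subcomplex of $\sZ_{r+N}(Y\times\Af^N,*)$ of cycles that meet $Y\times\{0\}\times F$ properly for all faces $F$. By homotopy invariance and moving by translations \cite[\S2]{Bl1}, its inclusion is a quasi-isomorphism, and restriction to $a=0$ induces the inverse of flat pull-back. Since $\phi_n(0,z)=z$, the cycle $\Phi(Z)$ lies in this subcomplex and restricts to $Z$. This proves the second assertion. The last one follows from Theorem~\ref{thm:suslin}.
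\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:transform}(iv), $\Reg$ commutes with the product with $\Af^1$. We can therefore put $\Reg^\infty=\Reg\circ\Phi$. Parts (a), (c) and (d) follow from Theorem~\ref{thm:reg}, applied to $Y$ and to $Y\times\Af^N$, and from Proposition~\ref{prop:phi}. Part (b) follows from Propositions~\ref{prop:target} and~\ref{prop:phi}.
\end{proof}

\subsection{Examples}

\begin{example}
By Proposition~\ref{prop:target}(iv), $\kappa$ is injective for $n\ge p-1$. For every other pair $(p,n)$, the refinement is needed for part (c) to hold. Let $A$ be a very general principally polarized complex abelian threefold. Totaro \cite{Tot} proved that $CH^2(A)/\ell$ is infinite for every prime $\ell$. For $p\ge n+2$, put $U=A\times\mathbb G_m^n\times\PP^{p-n-2}$. Then $CH^2(A)$ is a direct summand of $CH^p(U,n)$. The group $H^{2p-n}_\sD(U,\ZZ(p))/\ell$ injects into $H^{2p-n}(U,\ZZ/\ell)$ and is finite. So every regulator with values in Deligne--Beilinson cohomology has infinite kernel modulo $\ell$, whereas \eqref{eq:main} is injective modulo $\ell$.
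\end{example}

\begin{example}\label{ex:milnor}
The divisible kernel can be nonzero. Take $Y=U=\Af^n_\CC$ and $p=n\ge2$. The source of \eqref{eq:main} is the Milnor group $K^M_n(\CC)\ne0$ \cite{NS}. By Proposition~\ref{prop:target}(iv), the target is $H^n_\sD(\operatorname{Spec}\CC,\ZZ(n))=0$.
\end{example}

\begin{example}\label{ex:conic}
Let $U$ be the conic without real points. No map of complexes $\rho\colon\sZ_0(U,*)\to\sL_0(U)$ commutes with the automorphisms of $U$ and induces \eqref{eq:main}. Indeed, the cycle $Z=U\times\{(\frac12,\frac12)\}$ represents $-1\in\RR^\times=CH^1(U,1)$, which is not divisible by $2$. It is fixed by $\operatorname{Aut}(U)=SO(3)$, which acts transitively on $U(\CC)=S^2$. The first component of $\rho(Z)$ is then an invariant semi-algebraic $1$-chain, hence zero. So $\rho(Z)$ is twice a cycle, contrary to part (c).
\end{example}

\begin{remark}
For smooth projective real $U$, dos Santos and Lima-Filho \cite{DL} defined an integral Deligne cohomology in which Bredon cohomology replaces Borel cohomology. In weight $p$, the map from Bredon to Borel cohomology is bijective in degrees at most $p$ and injective in degree $p+1$; see \cite{DL,HV}. Hence the map from $\tau_{\le p}\ZZ(p)_\sD$ to the Borel version lifts uniquely to their theory, and \eqref{eq:main} also gives a regulator with values in their groups.
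\end{remark}

\appendix

\section{Background on semi-algebraic sets and currents}\label{app:back}

A semi-algebraic $k$-chain is a finite integral combination of oriented $k$-dimensional semi-algebraic submanifolds, regarded as a current.

\begin{facts}\label{facts:sa}
\begin{enumerate}[a.]
\item Given a semi-algebraic family of subsets of dimension at most $k$ of a bounded set, there is a constant $C$ with the following properties for $0<\eta\le1$. Each member has $k$-dimensional volume at most $C\eta^k$ in every ball of radius $\eta$, and is covered by at most $C\eta^{-k}$ such balls. See \cite[Chapter 5]{YC}.
\item Let $g,h$ be continuous semi-algebraic functions on a closed semi-algebraic subset of a Euclidean space, with $g^{-1}(0)\subset h^{-1}(0)$. Then $|h(v)|\le C|g(v)|^c(1+|v|)^M$ for some positive $C,c,M$. This form of the \L ojasiewicz inequality follows from \cite[2.6.2, 2.6.6]{BCR}.
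\end{enumerate}
\end{facts}

\begin{facts}\label{facts:cur}
\begin{enumerate}[a.]
\item The complex $\sC(Y)$ computes the Borel--Moore homology of $Y(\CC)$; see \cite{Har,BCR}.
\item For a closed semi-algebraic subset $S$ of $X(\CC)$, the inclusion of the complex-valued chains in $S$ into the currents on $X$ supported in $S$ is a quasi-isomorphism \cite{Pol,Kas}. Taking $S=\overline Y\cup D$ and $S=D$, and passing to the quotient, shows that $\sC(Y)\otimes\CC\to\sE(Y)$ is a quasi-isomorphism.
\item By a theorem of \L ojasiewicz, the currents that extend to $X$ form a sheaf for the Zariski topology; see \cite[\S3]{Kas}. This sheaf is flasque by definition, and so is $\sE^+$, by averaging over $G$. A chain on a Zariski open subset extends canonically, by the same cells. So $\sC$, $\sC^+$ and $\sC^h$ are flasque as well. The sheaf $\sG$ is flasque by its definition as a direct sum over points.
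\end{enumerate}
\end{facts}

\section{The homology of the target}\label{app:proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
Let $\alpha_*$ be the direct image from $G$-equivariant sheaves on $V(\CC)$ to Zariski sheaves on a smooth variety $V$. The complex $\ZZ(p)_\sD$ is the shifted cone of $R\alpha_*\ZZ(p)\oplus F^p\to R\alpha_*\CC$, where the complex $F^p$ has hypercohomology $F^pH^*(V(\CC),\CC)^G$ on $V$. We have $\tau_{\le p}F^p=\Omega^p_{\log}[-p]$. Hence the complex
\[
\KK(p)=\Cone\big(R\alpha_*\ZZ(p)\oplus\Omega^p_{\log}[-p]\to R\alpha_*\CC\big)[-1],
\]
which is defined on all smooth varieties, satisfies $\tau_{\le p}\KK(p)=\tau_{\le p}\ZZ(p)_\sD$. Define $\sK^h$ and $\sL^h$ like $\sK$ and $\sL$, with $\sC^h$ in place of $\sC^+$. By \eqref{eq:gr} and Lemma~\ref{lem:inv}, $\sL(Y)\to\sL^h(Y)$ is a quasi-isomorphism. We use the cohomological degree $k=2p-n$.

\smallskip
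\noindent\textsc{Step I:} \emph{$\sK^h$ is a flasque resolution of $\KK(p)$ on $U$.}
By Facts~\ref{facts:cur}, $\sC^h$ and $\sE^+$ are flasque resolutions of $R\alpha_*\ZZ(p)$ and $R\alpha_*\CC$. Let $\mathscr H^p$ be the Zariski sheaf associated with $V\mapsto H^p(V(\CC),\CC)$. By \cite{BO}, it has a flasque resolution whose $c$-th term is the sum of the groups $H^{p-c}(x,\CC)(-c)$ over the points $x$ of codimension $c$. Its stalks are exact sequences of filtered colimits of mixed Hodge structures. By strictness, they remain exact after taking $F^p$ and $G$-invariants. This gives a flasque resolution of $\Omega^p_{\log}$ with terms $\bigoplus_x\Omega^{p-c}_{\log}(x)$.

This resolution is $\sG$, including its differential. Indeed, the coniveau spectral sequence is that of the filtered complex $\sE$, of which $\sG$ is a subcomplex. The composite $\Omega^p_{\log}[-p]\to\sG\to\sE^+$ is the natural map, and the claim follows.

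\smallskip
\noindent\textsc{Step II:} \emph{Gersten resolutions for $\KK(p)$.}
The cohomology of $\mathscr H^p$ satisfies \'etale excision and homotopy invariance \cite{BO,BV}. By the resolution in Step I, the cohomology of $\Omega^p_{\log}$ is obtained from it by taking $F^p$ and invariants, and inherits both properties. So the cohomology of $\KK(p)$ has them too. For a theory with these two properties over an infinite field, the Bloch--Ogus--Gabber theorem \cite[\S5]{CHK} states that the rows of the sheafified coniveau spectral sequence are resolutions of the cohomology sheaves.

These sheaves then have homotopy invariant cohomology with supports, as in \cite[\S3]{BV}. In detail, the resolutions reduce the assertion to the following one, for each point $x$ of $U$. The cohomology of $U$ with supports at $x$, which equals that of $U\times\Af^1$ with supports on $x\times\Af^1$, injects into the cohomology with supports at the generic point of $x\times\Af^1$. This injectivity follows by restricting to a general constant section of $U\times\Af^1\to U$.

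\smallskip
\noindent\textsc{Step III:} \emph{Conclusion.}
A point of codimension $c$ has $q=p-c$, so the condition $n\ge q$ in \eqref{eq:gr} reads $k-c\le p$. Thus the $E_1$-term of $\sL^h$ consists exactly of the rows of index at most $p$ in the coniveau spectral sequence of $\sK^h$. By Step II, $\sL^h$ is quasi-isomorphic to $\tau_{\le p}\KK(p)$. By \eqref{eq:gr}, it is a complex of flasque sheaves, and its sections with support in $Y$ form $\sL^h(Y)$. This proves (i). Under this identification the product with $\Af^1$ is the pull-back, so (ii) follows from Step II.

For (iii), let $V$ be smooth, open and dense in $\overline{\{x\}}$. Form $\sK(V)$ first with $V$ as its own ambient variety, using a compactification that maps to $X$, and push it forward. This is bijective on the first two summands, and is a quasi-isomorphism on the third by Facts~\ref{facts:cur}(b). By Step I for $V$, the complex $\sK^h(x)$ is the generic stalk of $\KK(q)$. Now apply Lemma~\ref{lem:inv}. For $q<0$, both groups in (iii) vanish because $2q-n<0$.

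For (iv), the cone of $\sL^h(U)\to\sK^h(U)$ has cohomology only in degrees $k>p$, by \eqref{eq:gr}. The cone of the map from $\sK^h(U)$ to the Deligne--Beilinson complex is that of $\sG(U)\to(F^p\,{}'\sD(X)\langle\log D\rangle)^G$. On cohomology this last map is the natural one,
\[
H^{k-p}(U,\Omega^p_{\log})\longrightarrow F^pH^k(U(\CC),\CC)^G,
\]
as one sees after composing with the injection into $H^k(U(\CC),\CC)$. It is bijective for $k\le p$ and injective for $k=p+1$, since $\Omega^p_{\log}[-p]=\tau_{\le p}F^p$. So this cone also has cohomology only in degrees $k>p$, and (iv) follows.
\end{proof}

\begin{thebibliography}{CHK}

\bibitem[AS]{AS} T. Alexandrou and S. Schreieder, \emph{Truncated pushforwards and refined unramified cohomology}, arXiv:2406.07092.

\bibitem[BV]{BV} L. Barbieri-Viale, \emph{$\mathcal H$-cohomologies versus algebraic cycles}, Math. Nachr. \textbf{184} (1997); arXiv:alg-geom/9408002.

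\bibitem[Bei]{Bei} A. Beilinson, \emph{Remarks on Grothendieck's standard conjectures}, arXiv:1006.1116.

\bibitem[Bl1]{Bl1} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[Bl2]{Bl2} S. Bloch, \emph{Algebraic cycles and the Beilinson conjectures}, Contemp. Math. \textbf{58} (1986), 65--79.

\bibitem[Bl3]{Bl3} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem[BO]{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 181--201.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem[Cox]{Cox} D. Cox, \emph{The \'etale homotopy type of varieties over $\mathbb R$}, Proc. Amer. Math. Soc. \textbf{76} (1979), 17--22.

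\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DHL]{DHL} P. F. dos Santos, R. M. Hardt and P. Lima-Filho, \emph{Regulator maps for higher Chow groups via current transforms}, arXiv:1903.11541.

\bibitem[DL]{DL} P. F. dos Santos and P. Lima-Filho, \emph{Integral Deligne cohomology for real varieties}, Math. Ann. \textbf{350} (2011); arXiv:0810.2058.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Deligne--Beilinson cohomology}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, 43--91.

\bibitem[FV]{FV} E. Friedlander and V. Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GL]{GL} T. Geisser and M. Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.

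\bibitem[Gil]{Gil} H. Gillet, \emph{Deligne homology and Abel--Jacobi maps}, Bull. Amer. Math. Soc. \textbf{10} (1984), 285--288.

\bibitem[HKT]{HKT} M. Hanamura, K. Kimura and T. Terasoma, \emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula}, Parts I and II, preprints.

\bibitem[Har]{Har} R. M. Hardt, \emph{Homology theory for real analytic and semianalytic sets}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{2} (1975), 107--148.

\bibitem[HV]{HV} J. Heller and M. Voineagu, \emph{Vanishing theorems for real algebraic cycles}, arXiv:0909.0569.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{The Riemann--Hilbert problem for holonomic systems}, Publ. RIMS \textbf{20} (1984), 319--365.

\bibitem[KL]{KL} M. Kerr and J. Lewis, \emph{The Abel--Jacobi map for higher Chow groups, II}, Invent. Math. \textbf{170} (2007), 355--420.

\bibitem[KLL]{KLL} M. Kerr, J. Lewis and P. Lopatto, \emph{Simplicial Abel--Jacobi maps and reciprocity laws}, with an appendix by J. I. Burgos Gil, arXiv:1502.05459.

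\bibitem[KLM]{KLM} M. Kerr, J. Lewis and S. M\"uller-Stach, \emph{The Abel--Jacobi map for higher Chow groups}, Compos. Math. \textbf{142} (2006), 374--396.

\bibitem[Kim]{Kim} K. Kimura, \emph{Semi-algebraic chains on projective varieties and the Abel--Jacobi map for higher Chow cycles}, arXiv:1907.01699.

\bibitem[KZ]{KZ} K. Kok and L. Zhou, \emph{Higher Chow groups with finite coefficients and refined unramified cohomology}, Adv. Math. \textbf{458} (2024), 109972.

\bibitem[Li]{Li} M. Li, \emph{Integral regulators for higher Chow complexes}, SIGMA \textbf{14} (2018), 118.

\bibitem[NS]{NS} Yu. Nesterenko and A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR-Izv. \textbf{34} (1990), 121--145.

\bibitem[Par]{Par} K. Paranjape, \emph{Some spectral sequences for filtered complexes and applications}, J. Algebra \textbf{186} (1996), 793--806.

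\bibitem[Pol]{Pol} J.-B. Poly, \emph{Sur l'homologie des courants \`a support dans un ensemble semi-analytique}, M\'em. Soc. Math. France \textbf{38} (1974), 35--43.

\bibitem[Sus]{Sus} A. Suslin, \emph{Higher Chow groups and \'etale cohomology}, in: Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[SV1]{SV1} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem[SV2]{SV2} A. Suslin and V. Voevodsky, \emph{Relative cycles and Chow sheaves}, in: Ann. of Math. Stud. \textbf{143}, 2000.

\bibitem[Tot]{Tot} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. \textbf{183} (2016), 363--375.

\bibitem[Voe]{Voe} V. Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

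\end{thebibliography}

\end{document}
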